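\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{reEuclid}{Theorem~\ref{thm:euclid}}
\newtheorem*{reAttr}{Theorem~\ref{thm:attr}}
\newtheorem*{reExact}{Theorem~\ref{thm:exact}}
\newtheorem*{reMarr}{Theorem~\ref{thm:marriage}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\IS}{\textsc{\#IS}}
\newcommand{\BIS}{\textsc{\#BIS}}
\newcommand{\SAT}{\textsc{\#Sat}}
\newcommand{\SRa}[1]{\textsc{\#$#1$-attribute SR}}
\newcommand{\SRe}[1]{\textsc{\#$#1$-Euclidean SR}}
\newcommand{\SMa}[1]{\textsc{\#$#1$-attribute SM}}
\newcommand{\APeq}{\equiv_{\mathrm{AP}}}
\newcommand{\APred}{\leq_{\mathrm{AP}}}
\newcommand{\val}{\operatorname{val}}
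\newcommand{\mc}{\operatorname{maxcut}}
\newcommand{\prob}[3]{\begin{description}\setlength{\itemsep}{0pt}
\item[\normalfont\itshape Name.] #1
\item[\normalfont\itshape Instance.] #2
\item[\normalfont\itshape Output.] #3\end{description}}

\title{The Complexity of Approximately Counting Stable Roommate Assignments in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $k$, how hard it is to approximately count stable roommate assignments in the $k$-attribute and $k$-Euclidean models. Chebolu, Goldberg and Martin proved that the problem is equivalent to $\IS$ (counting independent sets) under approximation-preserving reductions when there are at least four attributes or at least three Euclidean dimensions, and that it is easy with one attribute. We prove equivalence with $\IS$ in all of the remaining cases. In particular, there is no FPRAS unless NP=RP even when all positions and preference points lie on a line. For such instances with $P$ people it is NP-hard to approximate the count within a factor of $2^{P^{1-\gamma}}$, for any fixed $\gamma>0$. We also give a reduction from $\IS$ to the $2$-attribute model that has linear size and preserves the count exactly. The same construction shows that every finite poset is the rotation poset of a $2$-attribute stable marriage instance, where six attributes were previously known to suffice. Hence counting stable marriages with two attributes is equivalent to $\BIS$.
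\end{abstract}

\section{Introduction}

In the \emph{stable roommate problem} there is an even number of people, and each of them ranks all of the others in strict order. An \emph{assignment} divides the people into pairs. Two people \emph{block} an assignment if each ranks the other above his or her own partner, and an assignment that nobody blocks is \emph{stable}. The \emph{stable marriage problem} is the bipartite version, in which equally many men and women rank, and are paired with, members of the opposite sex.

Gale and Shapley~\cite{GS} showed that a stable marriage always exists. A stable roommate assignment may fail to exist, but Irving~\cite{Irving} showed how to find one in polynomial time when it does. Counting is harder. Irving and Leather~\cite{IL} identified the stable marriages of an instance with the downsets of its \emph{rotation poset}, and deduced that counting them is \#P-complete. One therefore asks for a fully polynomial randomized approximation scheme (FPRAS), at least when the preferences have a simple source.

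Two geometric sources have been studied. In both, a person $X$ has a \emph{position} $\bar X\in\mathbb{Q}^k$ and a \emph{preference} $\hat X\in\mathbb{Q}^k$. In the \emph{$k$-attribute model}, considered for marriages by Bhatnagar, Greenberg and Randall~\cite{BGR}, $X$ ranks the other people $Y$ by decreasing value of $\hat X\cdot\bar Y$. In the \emph{$k$-Euclidean model}, $X$ ranks them by increasing value of $|\hat X-\bar Y|$. Instances with ties are not allowed.

Chebolu, Goldberg and Martin~\cite{CGM-SR} compared the resulting counting problems with $\IS$ and with its bipartite restriction $\BIS$, using approximation-preserving (AP) reductions. The problem $\IS$ is as hard to approximate as $\SAT$, or any other problem in \#P~\cite{DGGJ}. The problem $\BIS$ is not known to have an FPRAS, and is not known to be NP-hard to approximate; see~\cite{LY} for the current position. The main theorem of~\cite{CGM-SR} is that counting stable roommate assignments is AP-interreducible with $\IS$ in the $k$-attribute model for $k\geq4$. The same is proved there for the $k$-Euclidean model with $k\geq3$. For three attributes and for two Euclidean dimensions only $\BIS$-hardness is obtained, and one attribute is shown to be easy. The $2$-attribute and $1$-Euclidean cases are left unclassified. We know of no later improvement of these bounds.

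There is reason to expect the line to be easy. Preferences in the $1$-Euclidean model are single-peaked. If in addition $\hat X=\bar X$ for every $X$, then there is exactly one stable assignment, by a result of Bartholdi and Trick~\cite{BT} (see also~\cite{BCFN}). We show that without this extra condition the line is as hard as the unrestricted problem.

For marriages, counting is AP-interreducible with $\BIS$ when there are at least three attributes or at least two Euclidean dimensions~\cite{CGM-SM}. Cheng and Rosenbaum~\cite{CR} proved that every finite poset is the rotation poset of a $6$-attribute instance, and suspected that fewer attributes suffice. With two attributes, a family of star-shaped posets was realized in~\cite{BGR}. With one attribute, only chains occur~\cite{CGM-SM}.

The problems that we study are the following.

\prob{$\SRe{k}$.}{Positions and preferences in $\mathbb{Q}^k$ defining a $k$-Euclidean roommate instance.}{The number of stable assignments.}

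\prob{$\SRa{k}$.}{Positions and preferences in $\mathbb{Q}^k$ defining a $k$-attribute roommate instance.}{The number of stable assignments.}

\prob{$\IS$.}{A graph.}{The number of its independent sets.}

We write $\SMa{k}$ for the marriage version of $\SRa{k}$.

\subsection{Our results}

We write $f\APred g$ if $f$ is AP-reducible to $g$, and $f\APeq g$ if there are reductions in both directions. Our main results are these.

\begin{theorem}\label{thm:euclid}
$\IS\APeq\SRe{k}$ for every $k\geq1$.
\end{theorem}

\begin{theorem}\label{thm:attr}
$\IS\APeq\SRa{k}$ for every $k\geq2$.
\end{theorem}

Since $\SRa{1}$ can be solved exactly in polynomial time \cite[Theorem~4]{CGM-SR}, the classification is now complete.

\begin{corollary}
Suppose that $\mathrm{NP}\neq\mathrm{RP}$. Among the problems $\SRa{k}$ and $\SRe{k}$ with $k\geq1$, the only one that has an FPRAS is $\SRa{1}$.
\end{corollary}

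The proof also rules out very crude approximations.

\begin{theorem}\label{thm:gap}
Fix $\gamma\in(0,1)$. It is NP-hard to approximate the number of stable assignments of a $1$-Euclidean instance with $P$ people within a factor of $2^{P^{1-\gamma}}$. The same holds for $2$-attribute instances.
\end{theorem}

The exponent $1-\gamma$ is essentially the best possible, because existence can be tested in polynomial time and there are always fewer than $3^P$ stable assignments~\cite{KWY}.

The reductions in~\cite{CGM-SR} preserve the count exactly, whereas our reduction to the line does not. A second construction shows that exactness is available with two attributes. Write a 2-CNF formula as a list of implications $\mu\Rightarrow\nu$ between literals. Its \emph{implication digraph} has the arcs $\mu\to\nu$ and $\neg\nu\to\neg\mu$ for each implication. We call the formula \emph{acyclic} if this digraph has no directed cycle or loop.

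\begin{theorem}\label{thm:exact}
Given an acyclic 2-CNF formula with $n\geq1$ variables and $m$ implications, we can construct in polynomial time a $2$-attribute roommate instance with at most $12m+6n$ people whose stable assignments are in bijection with the satisfying assignments of the formula.
\end{theorem}

The implications $x_u\Rightarrow\neg x_v$, one for each edge $\{u,v\}$ of a graph, form an acyclic formula whose solutions are the independent sets. So Theorem~\ref{thm:exact} includes an exact reduction from $\IS$. It also has a version for marriages, in which the number of attributes is optimal.

\begin{theorem}\label{thm:marriage}
Every nonempty finite poset is isomorphic to the rotation poset of a $2$-attribute marriage instance, which can be constructed in polynomial time. Moreover, $\BIS\APeq\SMa{k}$ for every $k\geq2$.
\end{theorem}

We do not settle the complexity of approximately counting stable \emph{marriages} in the $1$-Euclidean model.

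\section{Approximation schemes and AP-reductions}\label{sec:AP}

This section recalls standard material from Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}.

A \emph{randomized approximation scheme} for $f$ receives an instance $x$ and a tolerance $\varepsilon\in(0,1)$. With probability at least $3/4$, its output lies between $e^{-\varepsilon}f(x)$ and $e^{\varepsilon}f(x)$. It is an \emph{FPRAS} if its running time is polynomial in $|x|$ and $1/\varepsilon$. An \emph{AP-reduction} from $f$ to $g$ is an FPRAS for $f$ that may call an arbitrary randomized approximation scheme for $g$ as an oracle. The inverse tolerances in its calls must be polynomial in $|x|$ and $1/\varepsilon$.

We use two known facts.
\begin{enumerate}[(F1)]
\item Every problem in \#P is AP-reducible to $\IS$, and $\IS$ has no FPRAS unless NP=RP~\cite{DGGJ}.
\item Every problem in \#P has an FPRAS relative to an oracle for any NP-complete problem (Stockmeyer~\cite{Stock}, Valiant and Vazirani~\cite{VV}; see also~\cite{DGGJ}).
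\end{enumerate}
Suppose that an NP-complete problem can be decided in polynomial time, with bounded error, using an approximation oracle for $g$. Repetition makes the error exponentially small, so (F2) gives $\IS\APred g$.

\section{Background and definitions}

\subsection{Cutoffs}

In our instances only an initial segment of each preference list matters. Let $\kappa$ be a permutation of the people with no fixed point. We call $\kappa(X)$ the \emph{cutoff} of $X$, and say that $X$ \emph{accepts} $Y$ if $Y$ is $\kappa(X)$ or comes before $\kappa(X)$ on $X$'s list. A pair is \emph{acceptable} if each member accepts the other. An assignment is \emph{admissible} if all of its pairs are acceptable. Part~(ii) of the next lemma is the observation behind Phase~1 of Irving's algorithm~\cite{Irving}.

\begin{lemma}\label{lem:cutoff}
\begin{enumerate}[(i)]
\item A pair that blocks an admissible assignment is acceptable, and is not of the form $\{X,\kappa(X)\}$.
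\item If every person $X$ is the first choice of $\kappa(X)$, then every stable assignment is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In an admissible assignment, anybody whom $X$ prefers to $X$'s partner comes strictly before $\kappa(X)$ on $X$'s list. This gives~(i). For~(ii), if $X$ does not accept his or her partner, then $X$ and $\kappa(X)$ block.
\end{proof}

\subsection{Pointed intervals}

\begin{definition}
A \emph{system} is a finite set of vertices $v$, each having an integer \emph{point} $p_v$, an interval $I_v=[\alpha_v,\beta_v]$ with integer endpoints, and a nonnegative integer \emph{weight} $w_v$ written in unary. We require that $p_v$ is not in the middle third $[(2\alpha_v+\beta_v)/3,(\alpha_v+2\beta_v)/3]$ of $I_v$. Distinct vertices $u$ and $v$ are \emph{adjacent} if $p_u\in I_v$ and $p_v\in I_u$.
\end{definition}

Different vertices may have the same point. For a set $S$ of vertices, put $w(S)=\sum_{v\in S}w_v$. We write $w^*$ for the largest weight of an independent set.

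When $p_v\in I_v$ for all $v$, this adjacency rule defines the \emph{max point-tolerance graphs} of Catanzaro et al.~\cite{MPT}, who show that $w^*$ can then be found in polynomial time. When $p_v\notin I_v$ for all $v$, the graph is bipartite, the two classes being determined by the side of $I_v$ on which $p_v$ lies. So that case is easy too. We will see that a mixture of the two kinds of vertex is hard.

\section{A construction for showing $\IS\APeq\SRe{1}$}\label{sec:line}

This section proves Theorem~\ref{thm:euclid}, together with the Euclidean part of Theorem~\ref{thm:gap}.

\begin{reEuclid}
$\IS\APeq\SRe{k}$ for every $k\geq1$.
\end{reEuclid}

Stability can be checked in polynomial time, so $\SRe{k}$ is in \#P and is AP-reducible to $\IS$ by (F1). Appending zero coordinates turns a $1$-Euclidean instance into a $k$-Euclidean instance with the same lists. It remains to prove $\IS\APred\SRe{1}$.

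\subsection{The task remaining}

Let $\mc(G)$ be the largest number of edges in a cut of a graph $G$. Deciding whether $\mc(G)$ exceeds a given number is NP-complete~\cite{GJS}. By Section~\ref{sec:AP}, it is enough to compute $\mc(G)$ from an approximate count of stable assignments. We pass from $G$ to a spin system, from there to a system of pointed intervals, and from there to a roommate instance. The spin systems are of the following kind.

\begin{definition}
A \emph{layout} consists of sites, links and probes.
\begin{itemize}
\item The \emph{sites} form a finite set $\Omega$ of pairs $(\ell,t)$, with integer \emph{level} $\ell\geq1$ and integer \emph{time} $t\geq0$. Sites with time $0$ have even levels.
\item A \emph{link} is a pair of sites of the form $(\ell-2,0)$, $(\ell,0)$.
\item A \emph{probe} is a set of two or three sites with a common time $t\geq1$. They must be consecutive, in order of level, among the sites with that time. The set of probes is denoted by $\Pi$.
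\end{itemize}
A \emph{wire} is a maximal run of sites with the same level and consecutive times. A \emph{configuration} is a map $\sigma:\Omega\to\{-1,+1\}$ that is constant on each wire and takes opposite values on the two sites of each link. We call $\sigma(s)$ the \emph{spin} of $s$. The \emph{value} of $\sigma$ is
\[
\val(\sigma)=\sum_{\pi\in\Pi}\ \sum_{\{s,s'\}\subseteq\pi}\sigma(s)\sigma(s'),
\]
where the inner sum is over unordered pairs of distinct sites.
\end{definition}

The difficulty is that wires cannot cross. A probe with three sites does couple two wires across a third, but it also couples both of them to the wire in the middle. We cancel these unwanted terms by representing each variable by many parallel wires with alternating signs.

\subsection{The construction of the layout}

Let $G$ have vertex set $[n]=\{1,\dots,n\}$ and edges numbered $1,\dots,m$, where $m\geq1$.

\emph{Rails.} Each vertex $i$ has a \emph{row} of wires $R_{i,1},\dots,R_{i,2m+2}$, which we call rails. The rail $R_{i,j}$ has level
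\[
\ell(i,j)=2\bigl((i-1)(2m+2)+j\bigr)
\]
and occupies the times $0,\dots,3d_j-2$, where $d_j=\min(j,\,2m+3-j)$. Consecutive rails of the same row are linked. Thus the spins of the rails are described by an arbitrary vector $x\in\{-1,+1\}^n$, with $R_{i,j}$ having spin $(-1)^jx_i$. Each row loses its outermost rails as time passes. For $e\in[m]$,
\begin{equation}\label{eq:present}
\begin{aligned}
&R_{i,j}\text{ is present at time }3e-2&&\iff\quad e\leq j\leq 2m+3-e,\\
&R_{i,j}\text{ is present at time }3e-1&&\iff\quad e+1\leq j\leq 2m+2-e.
\end{aligned}
\end{equation}

\emph{Carriers.} Suppose that edge $e$ joins $u$ to $v$, where $u<v$. We give it the following wires, each occupying just the times $3e-2$ and $3e-1$.
\begin{itemize}
\item For $u\leq i<v$ there is an \emph{outer carrier} at level $\ell(i,2m+2)+1$. It lies between rows $i$ and $i+1$.
\item For $u<i<v$ and $e+1\leq j\leq2m+1-e$ there is an \emph{inner carrier} at level $\ell(i,j)+1$. It lies between $R_{i,j}$ and $R_{i,j+1}$.
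\end{itemize}
Carriers have odd levels and avoid the times divisible by $3$. So they really are separate wires, and their spins are unconstrained.

\emph{Probes.} At time $3e-2$, the outer carrier between rows $i$ and $i+1$ forms one probe with $R_{i,2m+3-e}$ and another with $R_{i+1,e}$. By~\eqref{eq:present}, these rails are its immediate neighbours at that time. At time $3e-1$, again by~\eqref{eq:present}, carriers and rails alternate from the lowest carrier of $e$ to the highest. Each rail in this stretch forms a probe with the two carriers next to it. Let $K_e$ be the number of these three-site probes.

\begin{lemma}\label{lem:layout}
For this layout, $\max_\sigma\val(\sigma)=\sum_{e=1}^mK_e+2\mc(G)$.
\end{lemma}

\begin{proof}
Fix $x$, and consider edge $e$ with ends $u<v$. Write $K=K_e$, and let $y_0,\dots,y_K$ be the spins of its carriers in increasing order of level. The probes of $e$ contribute $\sum_{h=1}^Ky_{h-1}y_h$, together with terms that are linear in the $y_h$. We collect the linear terms.

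An inner carrier is multiplied by the spins of two consecutive rails of one row, and these sum to zero. The outer carrier between rows $i$ and $i+1$ receives the coefficient
\[
(-1)^{e+1}x_i+(-1)^ex_{i+1}
\]
from its two-site probes. From its three-site probes it receives $(-1)^ex_i$ if $i>u$, and $(-1)^{e+1}x_{i+1}$ if $i+1<v$. Everything cancels except the terms in $x_u$ and $x_v$. The total contribution of $e$ is therefore
\[
(-1)^{e+1}x_uy_0+y_0y_1+\dots+y_{K-1}y_K+(-1)^ey_Kx_v .
\]
This is a sum of $K+2$ signs whose product is $-x_ux_v$. Choosing $y_0,\dots,y_K$ in turn, we can make the first $K+1$ signs positive. So the maximum is $K+2$ if $x_u\neq x_v$, and $K$ otherwise. Different edges have different carriers, so they can be optimized separately. Maximizing over $x$ finishes the proof.
\end{proof}

\begin{example}
Figure~\ref{fig:layout} shows the layout when $n=3$ and the only edge is $\{1,3\}$. The probes at time~$1$ contribute $y_0(x_1-x_2)+y_2(x_2-x_3)$. Those at time~$2$ contribute $y_0y_1+x_2(y_0+y_1)$ and $y_1y_2-x_2(y_1+y_2)$. The sum is $x_1y_0+y_0y_1+y_1y_2-y_2x_3$. The edge has passed through row~$2$ without interacting with $x_2$.
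\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.9,yscale=0.27]
\foreach \h in {2,8,10,16,18,24} \draw (0,\h)--(1.15,\h);
\foreach \h in {4,6,12,14,20,22} \draw (0,\h)--(4,\h);
\foreach \h/\q in {9/0,13/1,17/2}
  \draw[very thick] (0.85,\h)--(2.15,\h) node[right] {\scriptsize $y_{\q}$};
\foreach \lo/\hi in {2/8,10/16,18/24} \draw[dotted,thick] (0,\lo)--(0,\hi);
\foreach \x/\lo/\hi in {0.94/8/9,1.06/9/10,0.94/16/17,1.06/17/18,1.94/9/13,2.06/13/17}
  \draw[blue,very thick] (\x,\lo)--(\x,\hi);
\foreach \h/\q in {2/1,6/1,10/2,14/2,18/3,22/3} \node[left] at (0,\h) {\scriptsize $-x_{\q}$};
\foreach \h/\q in {4/1,8/1,12/2,16/2,20/3,24/3} \node[left] at (0,\h) {\scriptsize $x_{\q}$};
\foreach \x in {0,1,2,3,4} \node at (\x,0) {\scriptsize $t=\x$};
\end{tikzpicture}
\caption{A layout. Rails are thin horizontal lines and carriers are thick ones. Links are dotted, and probes are solid vertical bars.}
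\label{fig:layout}
\end{figure}

\subsection{Assigning points and intervals}

Next we convert the layout into a system. Let $c=2\Lambda+4$, where $\Lambda$ is the largest level. Then every level lies strictly between $0$ and $c/2$. There are two vertices for each site $(\ell,t)$. There are also two for each probe $\pi$, whose time we denote by $t$ and whose lowest and highest levels we denote by $\ell_1$ and $\ell_2$.
\[
\begin{array}{c|c|c}
\text{vertex}&\text{point}&\text{interval}\\ \hline
s^+(\ell,t)&\ell-ct&[\,\ell+ct,\ \ell+c(t+1)\,]\\
s^-(\ell,t)&\ell+c(t+1)&[\,\ell-c(t+1),\ \ell-ct\,]\\
g^+(\pi)&-ct-c/2&[\,\ell_1+c(t+1),\ \ell_2+c(t+1)\,]\\
g^-(\pi)&ct+c/2&[\,\ell_1-ct,\ \ell_2-ct\,]
\end{array}
\]
We make one adjustment. If $(\ell,0)$ is linked to $(\ell-2,0)$, then the interval of $s^+(\ell,0)$ is extended to $[\ell-2,\ell+c]$.

Only the vertices $s^+(\ell,0)$ have their points inside their intervals. Such a point is at distance at most $2$ from the left end, and it is outside the middle third because $c>4$.

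It may help to draw a vertex as the vertical segment $\{p_v\}\times I_v$ together with its mirror image in the diagonal of the plane. Adjacency is then intersection. Above the diagonal, the wires form nested staircases. One vertex of a probe cuts across their vertical steps, and the other cuts across their horizontal steps.

\begin{lemma}\label{lem:edges}
The edges of the system are exactly the following.
\begin{enumerate}[(i)]
\item $s^-(\ell,t)$ is adjacent to $s^+(\ell,t)$, and also to $s^+(\ell,t+1)$ if that vertex exists.
\item $s^+(\ell-2,0)$ is adjacent to $s^+(\ell,0)$ if the two sites are linked.
\item For each site $(\ell,t)$ of a probe $\pi$, the vertex $g^+(\pi)$ is adjacent to $s^-(\ell,t)$, and $g^-(\pi)$ is adjacent to $s^+(\ell,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $s^+(\ell,t)$ and $s^-(\ell',t')$. The point of the second lies in the interval of the first if and only if
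\[
(t'=t-1\text{ and }\ell'\geq\ell)\quad\text{or}\quad(t'=t\text{ and }\ell'\leq\ell).
\]
(The adjustment has no effect here, since that point exceeds $c$.) The point of the first lies in the interval of the second if and only if
\[
(t'=t-1\text{ and }\ell'\leq\ell)\quad\text{or}\quad(t'=t\text{ and }\ell'\geq\ell).
\]
Both hold precisely when $\ell'=\ell$ and $t'\in\{t-1,t\}$. This gives~(i).

Two $s^-$ vertices are never adjacent, as their points are above $c$ and their intervals are below $c$. The intervals of the $s^+$ vertices contain only positive numbers, and their points are positive only at time $0$. So two adjacent $s^+$ vertices both have time $0$, say with levels $\ell'<\ell$. The interval of $s^+(\ell',0)$ contains $\ell$. As both levels are even, the interval of $s^+(\ell,0)$ contains $\ell'$ exactly when the sites are linked. This gives~(ii).

The point of a probe vertex is congruent to $c/2$ modulo $c$, so it is in no probe vertex's interval. Since a probe has time $t\geq1$, the only points in the interval of $g^+(\pi)$ are those of the vertices $s^-(\ell,t)$ with $\ell_1\leq\ell\leq\ell_2$. These belong to the sites of $\pi$, because those sites are consecutive. The interval of each of these vertices contains $-ct-c/2$. In the same way, the only points in the interval of $g^-(\pi)$ are those of the vertices $s^+(\ell,t)$ with $(\ell,t)\in\pi$, and their intervals contain $ct+c/2$. This gives~(iii).
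\end{proof}

Let $F$ be the graph on the site vertices formed by the edges in (i) and~(ii). Each wire is a path in $F$, and the links join the first vertices of some of these paths at consecutive even levels. So $F$ is a forest. We give $g^+(\pi)$ and $g^-(\pi)$ weight $2$ if $|\pi|=2$, and weight $4$ if $|\pi|=3$. Let $M$ be one more than the total weight of the probe vertices. We give each site vertex weight $M$ times its degree in $F$.

\begin{lemma}\label{lem:system}
For this system, $w^*=M|E(F)|+|\Pi|+\max_\sigma\val(\sigma)$.
\end{lemma}

\begin{proof}
The site vertices of an independent set $S$ have total weight $M$ times the number of edges of $F$ that meet $S$. One side of a bipartition of $F$ meets every edge. By the choice of $M$, every independent set of maximum weight therefore contains exactly one end of each edge of $F$.

Such a set contains exactly one of $s^+(\ell,t)$ and $s^-(\ell,t)$ for each site. Let $\sigma(\ell,t)$ be the sign of the one that it contains. The remaining edges of $F$ say precisely that $\sigma$ is a configuration. Conversely, every configuration selects an independent set of site vertices that meets every edge of $F$.

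Given $\sigma$, we can add $g^+(\pi)$ if and only if all spins in $\pi$ are $+1$, and $g^-(\pi)$ if and only if all are $-1$. Probe vertices are not adjacent to one another. So the best contribution of $\pi$ is $2$ or $4$, according to its size, if its spins agree, and is $0$ if they do not. In every case this equals $1+\sum_{\{s,s'\}\subseteq\pi}\sigma(s)\sigma(s')$. Now sum over $\pi$.
\end{proof}

\subsection{Assigning positions and preference points}\label{sec:positions}

We now start from an arbitrary system, with vertex set $[N]$ and largest weight $W$, and build a $1$-Euclidean instance $I$. Put
\[
\delta=\frac1{24N},\qquad\eta=\frac{\delta}{12(W+1)}.
\]
Each vertex $v$ has three \emph{centres},
\[
a_v=p_v+v\delta,\qquad
b_v=\frac{4\alpha_v+2\beta_v-1}{6}+v\delta,\qquad
b'_v=\frac{2\alpha_v+4\beta_v+1}{6}+v\delta .
\]
The last two are chosen so that
\begin{equation}\label{eq:ends}
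2b_v-b'_v=\alpha_v-\tfrac12+v\delta
\qquad\text{and}\qquad
2b'_v-b_v=\beta_v+\tfrac12+v\delta .
\end{equation}
The three centres of $v$ are obtained by adding $v\delta\leq1/24$ to three different multiples of $1/6$. It follows that any two of the $3N$ centres are at least $\delta$ apart.

The people come in \emph{quartets}. Vertex $v$ has a \emph{main quartet} $(A_v,B_v,A'_v,B'_v)$, and a \emph{small quartet} $(C_{v,j},D_{v,j},C'_{v,j},D'_{v,j})$ for each $j\in[w_v]$. Read each quartet cyclically. Let $f(X)$ be the person after $X$, and let the cutoff $\kappa(X)$ be the person before $X$.

The positions are in the following table, in which the subscript $v$ is omitted. The \emph{window} of $X$ is the closed interval that is centred at the position of $f(X)$ and has the position of $\kappa(X)$ as an endpoint.
\[
\begin{array}{c|l|l}
\text{person}&\text{position}&\text{window}\\ \hline
A&a&[\,2b-b',\ b'\,]\\
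A'&a+(3w+3)\eta&[\,b,\ 2b'-b\,]\\
B&b&[\,a,\ a+(6w+6)\eta\,]\\
B'&b'&[\,a-(3w+3)\eta,\ a+(3w+3)\eta\,]\\
C_j&a+3j\eta&[\,b-3j\eta,\ b+j\eta\,]\\
C'_j&a+(3j+1)\eta&[\,b-j\eta,\ b+3j\eta\,]\\
D_j&b-j\eta&[\,a+3j\eta,\ a+(3j+2)\eta\,]\\
D'_j&b+j\eta&[\,a+(3j-1)\eta,\ a+(3j+1)\eta\,]
\end{array}
\]
Each position is within $\delta/4$ of a centre. The positions are distinct multiples of $\eta$.

The preference point of $X$ is the position of $f(X)$ plus $\eta/4$. The midpoint of two positions is a multiple of $\eta/2$, so there are no ties. Distances between positions are multiples of $\eta$, so the shift by $\eta/4$ does not reverse any strict comparison. Consequently $f(X)$ is the first choice of $X$. Also, $X$ accepts everybody else positioned in the interior of $X$'s window, and accepts nobody outside the window.

\subsection{Enumerating stable assignments}

\begin{lemma}\label{lem:pairs}
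The pairs $\{X,\kappa(X)\}$ are acceptable. The other acceptable pairs of $I$ are as follows.
\begin{enumerate}[(a)]
\item The pairs $\{B_v,C_{v,j}\}$ and $\{B_v,C'_{v,j}\}$, for all $v$ and $j\in[w_v]$.
\item Some pairs with one member in $\{A_u,A'_u\}$ and the other in $\{A_v,A'_v\}$, where $u\neq v$. There is at least one such pair if and only if $u$ and $v$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because $X$ is the first choice of $\kappa(X)$. In what follows, the \emph{type} of a person is his or her letter, ignoring primes.

The window of a person of type $B$, $C$ or $D$ lies within $\delta/2$ of a single centre, so it contains only people positioned at or near that centre. From the table we read off three facts.
\begin{itemize}
\item $D_{v,j}$ and $D'_{v,j}$ accept only $C_{v,j}$ and $C'_{v,j}$.
\item $C_{v,j}$ and $C'_{v,j}$ accept $B_v$, and otherwise only people of type $D$.
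\item $B_v$ and $B'_v$ accept only $A_v$, $A'_v$ and people of type $C$ belonging to $v$. Moreover, $B_v$ accepts all of these.
\end{itemize}
So an acceptable pair that contains somebody of type $B$, $C$ or $D$ either has the form $\{X,\kappa(X)\}$ or is listed in~(a), and all pairs in~(a) are acceptable.

It remains to consider two people of type $A$. Both $A_u$ and $A'_u$ are positioned in $[p_u,p_u+1/12]$. Each endpoint of the window of $A_v$ or $A'_v$ is an odd multiple of $1/6$ plus $v\delta$, so its fractional part lies in $[1/6,7/8]$. Hence such a window contains both $A_u$ and $A'_u$ in its interior if it contains $p_u$, and contains neither of them otherwise.

By~\eqref{eq:ends}, the integers in the union of the windows of $A_v$ and $A'_v$ are exactly the integers in $I_v$. So, for $u\neq v$, at least one of $A_v,A'_v$ accepts both of $A_u,A'_u$ if $p_u\in I_v$, and neither accepts either if $p_u\notin I_v$. Applying this in both directions gives~(b).

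Finally, $\{A_v,A'_v\}$ could be acceptable only if $p_v$ were in both windows, that is, in $[b_v,b'_v]$. Every integer in $[b_v,b'_v]$ is in the middle third of $I_v$, so the definition of a system excludes this.
\end{proof}

\begin{lemma}\label{lem:count}
The instance $I$ has $4(N+\sum_vw_v)$ people. Its number of stable assignments is $\sum_S2^{w(S)}$, where $S$ ranges over the independent sets of the system.
\end{lemma}

\begin{proof}
The number of people is clear. By Lemma~\ref{lem:cutoff}(ii), every stable assignment is admissible. In an admissible assignment, $D_{v,j}$ and $D'_{v,j}$ must take $C_{v,j}$ and $C'_{v,j}$ as their partners. This uses up everybody of type $C$, so $B_v$ and $B'_v$ must take $A_v$ and $A'_v$. Thus each quartet $(X,Y,X',Y')$ is paired internally, in one of two ways.
\begin{itemize}
\item The quartet is \emph{on} if its pairs are $\{X,Y'\}$ and $\{X',Y\}$. Then $X$ and $X'$ have their cutoffs, while $Y$ and $Y'$ have their first choices.
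\item It is \emph{off} if its pairs are $\{X,Y\}$ and $\{X',Y'\}$. Then $X$ and $X'$ have their first choices, while $Y$ and $Y'$ have their cutoffs.
\end{itemize}
Every choice of states gives an admissible assignment. By Lemma~\ref{lem:cutoff}(i), only the pairs in (a) and~(b) can block it. Such a pair blocks exactly when both members have their cutoffs. So a pair in~(b) blocks when both main quartets are on. A pair in~(a) blocks when the small quartet is on and the main quartet is off.

Let $S$ be the set of vertices whose main quartets are on. We have shown that the assignment is stable if and only if $S$ is independent and every small quartet of every vertex outside $S$ is off. The $w(S)$ small quartets of the vertices in $S$ are unconstrained.
\end{proof}

\subsection{Stocktaking}\label{sec:stock}

Given $G$, we have built in polynomial time a system, with $N$ vertices say, for which
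\begin{equation}\label{eq:wstar}
w^*=M|E(F)|+|\Pi|+\sum_eK_e+2\mc(G).
\end{equation}
This follows from Lemmas~\ref{lem:layout} and~\ref{lem:system}. The first three terms are known from the construction. We recover $w^*$ by the usual device of amplifying the weights (compare the treatment of $\IS$ in~\cite{DGGJ}).

Fix $\gamma\in(0,1)$. Let $T=N+\sum_vw_v$ and $L=(20T)^{\lceil1/\gamma\rceil}$, both of which are polynomial in the size of $G$. Multiply every weight by $L$ and apply the construction of Section~\ref{sec:positions}. By Lemma~\ref{lem:count}, the resulting instance has $P\leq4LT$ people, and its number $Z$ of stable assignments satisfies
\[
2^{Lw^*}\leq Z\leq2^{N+Lw^*}.
\]
Suppose that $z$ is within a factor of $2^{P^{1-\gamma}}$ of $Z$. Since $L\geq L^\gamma\geq20T$,
\[
|\log_2z-Lw^*|\leq N+P^{1-\gamma}\leq T+4TL^{1-\gamma}\leq\frac L{20}+\frac L5=\frac L4 .
\]
So $w^*$ is the integer nearest to $(\log_2z)/L$, and~\eqref{eq:wstar} gives $\mc(G)$. This proves Theorem~\ref{thm:gap} for the $1$-Euclidean model.

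With probability at least $3/4$, a single oracle call with tolerance $1/2$ returns a value within a factor of $2$ of $Z$, which is good enough for the argument above. By Section~\ref{sec:AP}, $\IS\APred\SRe{1}$. This completes the proof of Theorem~\ref{thm:euclid}.\qed

\section{Attribute model}

Theorem~\ref{thm:attr} now follows from the standard lifting of a line to a parabola.

\begin{reAttr}
$\IS\APeq\SRa{k}$ for every $k\geq2$.
\end{reAttr}

\begin{proof}
The problem is in \#P, so (F1) gives one direction. For the other, take a $1$-Euclidean instance. Give each person $X$ the position vector $(\bar X,\bar X^2,0,\dots,0)$ and the preference vector $(2\hat X,-1,0,\dots,0)$. The score that $X$ gives to $Y$ is then
\[
2\hat X\bar Y-\bar Y^2=\hat X^2-(\hat X-\bar Y)^2 ,
\]
so the preference lists are unchanged. Now apply Theorem~\ref{thm:euclid}.
\end{proof}

The lifting does not change the number of people, so it also completes the proof of Theorem~\ref{thm:gap}.

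\section{Exact reductions with two attributes}

\subsection{Roommates}\label{sec:exact}

Here we prove Theorem~\ref{thm:exact}.

\begin{reExact}
Given an acyclic 2-CNF formula with $n\geq1$ variables and $m$ implications, we can construct in polynomial time a $2$-attribute roommate instance with at most $12m+6n$ people whose stable assignments are in bijection with the satisfying assignments of the formula.
\end{reExact}

As in~\cite{CGM-SR}, a variable will be a cycle of people that can be paired in two ways, and a constraint will be one extra acceptable pair. The device of starting many lists with a whole class of people in a common order comes from~\cite{CGM-SM}. The new ingredient is a cyclic arrangement of three such classes, which fits in the plane. The Appendix gives an example.

\begin{proof}
Let the implications be $\mu_e\Rightarrow\nu_e$ for $e\in[m]$. Attach literals to indices by setting $\lambda(2e)=\mu_e$ and $\lambda(2e-1)=\nu_e$. Add further indices until, for each variable $x$, the literals $x$ and $\neg x$ are attached to the same positive number of indices. This can be done with $N\leq4m+2n$ indices in all, and $N$ is even. Choose a permutation $\rho$ of $[N]$ that has one cycle for each variable and satisfies $\lambda(\rho(j))=\neg\lambda(j)$.

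The people are $A_j$, $B_j$ and $C_j$ for $j\in[N]$. We order the three classes cyclically as $A,B,C$ and number them $0,1,2$ modulo $3$. The cutoffs are
\[
\kappa(A_j)=B_j,\qquad\kappa(B_j)=C_j,\qquad\kappa(C_j)=A_{\rho(j)} .
\]
We will make the lists begin as follows, up to and including the cutoffs.
\begin{equation}\label{eq:lists}
\begin{array}{c|ll}
A_{2e}&C_1\,C_2\cdots C_N\ B_{2e-1}\,B_{2e}&\quad(e\in[m])\\
A_j&C_1\,C_2\cdots C_N\ B_j&\quad(\text{all other }j)\\
B_j&A_1\,A_2\cdots A_N\ C_j\\
C_j&B_1\,B_2\cdots B_N\ A_{\rho(j)}
\end{array}
\end{equation}

\emph{Position and preference vectors.} It is convenient to use three coordinates, indexed modulo $3$, with every position having coordinate sum $R=6N^3$. This is a $2$-attribute instance, because on that plane
\[
u_0z_0+u_1z_1+u_2z_2=(u_0-u_2)z_0+(u_1-u_2)z_1+u_2R ,
\]
and the last term does not affect any ranking.

Let $X$ be the person with index $j$ in class $i$. The \emph{target} $\tau$ of $X$ is $2e-1$ if $X=A_{2e}$ with $e\in[m]$. Otherwise it is the index of $\kappa(X)$. In the coordinates $i$, $i+1$, $i+2$, taken in this order, put
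\[
\bar X=(R-j-j^2,\ j,\ j^2),\qquad\hat X=(0,\ 3,\ 6\tau+5).
\]
The score that $X$ gives to the person with index $h$ in each class is as follows. The bounds use $1\leq h,\tau\leq N$.
\[
\begin{array}{c|l|l}
\text{class}&\text{score}&\text{bounds}\\ \hline
i+2&(6\tau+5)(R-h-h^2)+3h^2&\text{at least }44N^3\\
i+1&3R+(6\tau+2)h-3h^2&\text{between }15N^3\text{ and }26N^3\\
i&3h+(6\tau+5)h^2&\text{at most }14N^3
\end{array}
\]
The first score is strictly decreasing in $h$, and the third is strictly increasing. The second is a constant minus $3(h-\tau-\frac13)^2$, so $X$ ranks class $i+1$ in the order $\tau,\tau+1,\tau-1,\dots$. There are no ties, and the lists begin as in~\eqref{eq:lists}.

Nobody accepts a member of his or her own class, and everybody accepts the whole of the preceding class. So the acceptable pairs are the pairs $\{X,\kappa(X)\}$ and the \emph{chords} $\{A_{2e},B_{2e-1}\}$ for $e\in[m]$.

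\emph{Stable assignments are admissible.} Fix a stable assignment and a class $X_1,\dots,X_N$. We show by induction on $j$ that $X_j$ accepts his or her partner. Suppose not, and let $Y=\kappa(X_j)$. The list of $Y$ begins $X_1\cdots X_N$, and $\{X_j,Y\}$ does not block, so the partner of $Y$ is some $X_h$ with $h<j$. By induction, $X_h$ accepts $Y$. We have $Y\neq\kappa(X_h)$, as $\kappa$ is injective. By~\eqref{eq:lists}, the only remaining possibility is $X_h=A_h$ and $Y=B_{h-1}$. But then $Y=\kappa(A_j)=B_j$, which contradicts $h<j$.

\emph{Admissible assignments use no chords.} Label $A_j$ and $C_j$ with $\lambda(j)$, and label $B_j$ with $\neg\lambda(j)$. Then $\kappa$ has one cycle for each variable $x$, and the labels $x$ and $\neg x$ alternate around it.

Fix an admissible assignment, and let $U$ be the set of labels of the people who are paired along chords. Equally many people are labelled $x$ and $\neg x$, and every other pair in their cycle uses one of each. Hence $U$ is closed under negation. Now let $\mu\in U$. Some chord of the assignment has labels $\mu$ and $\mu'$, where $\mu'\in U$ and so $\neg\mu'\in U$. The labels on the chord of implication $e$ are $\mu_e$ and $\neg\nu_e$, so $\mu\to\neg\mu'$ is an arc of the implication digraph. Thus every element of $U$ has an arc to an element of $U$. The formula is acyclic, so $U$ is empty.

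\emph{The bijection.} An admissible assignment therefore consists of one of the two perfect matchings of each cycle of $\kappa$. These choices correspond to truth assignments, by the rule that $X$ is paired with $\kappa(X)$ exactly when the label of $X$ is true. If the label is false, then $X$ is paired with $\kappa^{-1}(X)$.

By Lemma~\ref{lem:cutoff}(i), only a chord can block. By~\eqref{eq:lists}, each member $X$ of a chord ranks the other member below $\kappa^{-1}(X)$ and above $\kappa(X)$. (For $X=B_{2e-1}$, note that $A_{2e-1}$ comes before $A_{2e}$.) So the chord of implication $e$ blocks exactly when $\mu_e$ and $\neg\nu_e$ are both true. The stable assignments are therefore those that correspond to satisfying assignments.
\end{proof}

\begin{remark}
The theorem holds in the $2$-Euclidean model too. The two-dimensional vectors above have integer coordinates. Keep the positions, let $Q=\max_Y|\bar Y|^2$, and give $X$ the preference point $Q\hat X$. If $\hat X\cdot\bar Y>\hat X\cdot\bar Y'$, then $|Q\hat X-\bar Y|^2-|Q\hat X-\bar Y'|^2\leq-2Q+Q<0$. So the lists are unchanged.
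\end{remark}

\subsection{Marriages}

We need two classical facts. Order the stable marriages of an instance by putting one below another if every man does at least as well in the first. The result is isomorphic to the lattice of downsets of the rotation poset~\cite{IL,GI}. Also, a finite poset is determined up to isomorphism by its lattice of downsets~\cite{Birkhoff}.

\begin{reMarr}
Every nonempty finite poset is isomorphic to the rotation poset of a $2$-attribute marriage instance, which can be constructed in polynomial time. Moreover, $\BIS\APeq\SMa{k}$ for every $k\geq2$.
\end{reMarr}

\begin{proof}
Given a poset, take a variable $x_p$ for each element $p$, and an implication $x_q\Rightarrow x_p$ whenever $p<q$. This formula is acyclic, and its satisfying assignments are the indicator functions of the downsets. Apply the construction of Section~\ref{sec:exact}. Call the people with unnegated labels men and the others women, and delete from each list the people of the same sex. We obtain a $2$-attribute marriage instance with equally many men and women.

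Every pair $\{X,\kappa(X)\}$ and every chord consists of a man and a woman. The argument of Section~\ref{sec:exact} uses no other pair as a blocking pair, so it still applies. Hence the stable marriages correspond to the downsets. A man labelled $x_p$ is paired with his cutoff if $p$ is in the downset, and otherwise with a fixed woman whom he prefers. So the correspondence is an order isomorphism, and the rotation poset is isomorphic to the given poset.

Counting downsets is AP-interreducible with $\BIS$~\cite{DGGJ}. Our construction reduces it to $\SMa{2}$, and hence to $\SMa{k}$ by appending zero coordinates. Conversely, the rotation poset of any marriage instance can be computed in polynomial time~\cite{GI}, which reduces $\SMa{k}$ to counting downsets.
\end{proof}

\section*{Appendix --- An example with two attributes}

We apply the construction of Section~\ref{sec:exact} to the formula $x\Rightarrow\neg y$, which describes the independent sets of a single edge. We have $\lambda(1)=\neg y$ and $\lambda(2)=x$. We add $\lambda(3)=\neg x$ and $\lambda(4)=y$, so that $\rho=(1\,4)(2\,3)$. Write $\mathbf A$ for $A_1A_2A_3A_4$, and define $\mathbf B$ and $\mathbf C$ likewise. The lists begin as follows.
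\[
\begin{array}{c|l}
A_1&\mathbf C\ B_1\\
A_2&\mathbf C\ B_1B_2\\
A_3&\mathbf C\ B_3\\
A_4&\mathbf C\ B_4
\end{array}
\qquad
\begin{array}{c|l}
B_1&\mathbf A\ C_1\\
B_2&\mathbf A\ C_2\\
B_3&\mathbf A\ C_3\\
B_4&\mathbf A\ C_4
\end{array}
\qquad
\begin{array}{c|l}
C_1&\mathbf B\ A_4\\
C_2&\mathbf B\ A_3\\
C_3&\mathbf B\ A_2\\
C_4&\mathbf B\ A_1
\end{array}
\]
The four admissible assignments are obtained by choosing one entry from each row of the next table.
\[
\begin{array}{c|c|c}
&\text{true}&\text{false}\\ \hline
x&A_2B_2,\ C_2A_3,\ B_3C_3&B_2C_2,\ A_3B_3,\ C_3A_2\\
y&A_4B_4,\ C_4A_1,\ B_1C_1&B_4C_4,\ A_1B_1,\ C_1A_4
\end{array}
\]
The only chord is $\{A_2,B_1\}$. It blocks when $A_2$ is paired with $B_2$ and $B_1$ is paired with $C_1$, that is, when $x$ and $y$ are both true. The other three assignments are stable.

\end{document}
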